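# The universal tame-wild principle: a sharp criterion and the classification for nilpotent groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jones and Roberts proved that if all inertial subgroups of a finite group $G$ are U-groups, then every discriminant relation valid for tamely ramified $G$-extensions remains valid under wild ramification. We replace their hypothesis by a strictly weaker one, and prove that it is necessary and sufficient for the conclusion to hold for $G$ and all its subgroups. For nilpotent groups we obtain a complete classification with no assumption on subgroups.

## 1. Introduction

Let $G$ be a finite group. Consider Galois extensions of local or global number fields whose Galois group is a subgroup of $G$. Following Jones and Roberts [JR], the *universal tame-wild principle* holds for $G$ if every local Artin character of such an extension is a nonnegative linear combination of tame Artin characters. Equivalently, every homogeneous linear inequality among discriminant exponents of resolvent algebras that always holds at tame primes holds at all primes. We then say that $G$ is **TW**.

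A group is *$p$-inertial* if it has the form $P\rtimes T$, with $P$ a $p$-group and $T$ cyclic of order prime to $p$.

### Previous results

The following are proved in [JR]; we use the numbering of the arXiv version.

- $G$ is TW if each inertial subgroup is a *U-group*, meaning that each nonidentity element lies in a unique maximal cyclic subgroup (Theorem 5.3).
- $S_3\times C_3$ and $C_{p^2}\times C_p$ are TW (Theorems 6.2 and 6.4). The same is stated for $A_4\times C_2$ in §8.1.
- The principle fails for $Q_8$ and, apart from $S_3\times C_3$, for four series of groups whose order is a product of three primes. It fails for every group containing $Q_8$ or $C_p^2\times C_\ell$, where $p\ne\ell$ are primes (Theorem 6.2, Proposition 6.3, Corollary 6.5).

The extraspecial groups $p_-^{1+2}$ with $p$ odd are left open there. The principle is used again in [JR2], but I know of no later improvement of these results.

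### New results

**Definition.** A finite $p$-group $P$ is **admissible** if one of the following holds.

- **(a)** Every $g\ne1$ has at most $p^2$ $p$-th roots in $P$.
- **(b)** $|P|=p^4$, the nilpotency class is less than $p$, and $\Omega_1(P)$ is nonabelian of order $p^3$.
- **(c)** $P\cong C_3\wr C_3$.

For comparison, a $p$-group that is a U-group allows at most $p$ roots in (a).

**Theorem A.** *A finite group $G$ and all its subgroups are TW if and only if the following hold for all distinct primes $p,\ell$.*

1. *The Sylow $p$-subgroups of $G$ are admissible.*
2. *If $I\le G$ is $p$-inertial and $t\in I$ has order $\ell$, then $C_I(t)$ is cyclic.*
3. *If $t\in G$ has order $\ell$ and normalizes a $p$-subgroup $P$ with $1\ne C_P(t)\le Z(P)$, then $[P:C_P(t)]\le \ell+1$.*

The hypothesis of [JR, Theorem 5.3] passes to subgroups. Theorem A therefore contains that theorem, and it is the strongest possible result whose hypothesis passes to subgroups.

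**Theorem B.** *A finite nilpotent group is TW if and only if it is cyclic or an admissible $p$-group.*

**Corollary C.**

1. *Every metacyclic $p$-group with $p$ odd is TW. In particular $p_-^{1+2}$ is TW for odd $p$.*
2. *An abelian group is TW if and only if it is cyclic, elementary abelian, or of the form $C_{p^a}\times C_{p^b}$.*
3. *$S_n$ is TW if and only if $n\le6$.*

In part 3 the new case is $S_6$. In §7 we exhibit a TW group with a subgroup that is not TW, so the words "and all its subgroups" cannot be dropped from Theorem A. We do not classify groups of that kind.

## 2. Preliminaries

### Ramification

An *$I$-extension* is a totally ramified Galois extension $L/F$ of $p$-adic fields with group $I$. For $1\ne x\in I$, put $i(x)=v_L(x\pi_L-\pi_L)$, and call $b(x)=i(x)-1$ the *depth* of $x$. Both depend only on $\langle x\rangle$. We have $i(x)\ge2$ if $x$ is a $p$-element, and $i(x)=1$ otherwise. Upper ramification groups are written $I^{(n)}$, and $e_K=v_K(p)$.

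We use the following standard facts [S1, Chapters IV and XV].

**(R1)** For $N\trianglelefteq I$ and $x\notin N$, the value $i_{I/N}(xN)$ is the average of $i$ over $xN$.

**(R2)** The depths of all nontrivial $p$-elements are congruent modulo $p$. If a $p$-element commutes with an element of prime order $\ell\ne p$, its depth is divisible by $\ell$.

**(R3)** Let $A\le I$ be an abelian $p$-group and $K=L^A$. Reciprocity maps $U_K^n$ onto $A^{(n)}$. If $m$ is the largest integer with $x\in A^{(m)}$, then
$$b(x)=\sum_{n=1}^m[A:A^{(n)}].$$
The $p$-th powers of elements of $A^{(n)}$ lie in $A^{(\min(pn,\,n+e_K))}$. They form all of $A^{(n+e_K)}$ when $n>e_K/(p-1)$. A cyclic extension of $K$ of degree $p$ has break at most $pe_K/(p-1)$.

**(R4)** Suppose also that $I$ is a $p$-group, $[I:A]=p$, $s\notin A$, and $I/A$ has break $a$. Then $[A^{(n)},s]\le A^{(n+a)}$. If $p\nmid n$, then
$$A^{(n+a)}=[A^{(n)},s]\,A^{(n+a+1)}.$$

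To see (R4), write $s\pi/\pi\equiv1+\gamma\pi^a \pmod{\pi^{a+1}}$ for a uniformizer $\pi$ of $K$. For a Teichmüller representative $c$,
$$(1+c\pi^n)^{s-1}\equiv1+n\gamma c\,\pi^{n+a}\pmod{\pi^{n+a+1}}.\tag{2.1}$$
Now use the equivariance of reciprocity.

### The coefficients $w(C)$

For an $I$-extension and a cyclic subgroup $1\ne C\le I$, put
$$w(C)=\sum_{C\le D\le I,\ D\text{ cyclic}}\mu([D:C])\,i(D).$$
These are the coefficients of [JR, Lemma 6.1], written in lower numbering. Up to normalization they also occur in Bertin's obstruction to the local lifting problem [Be], studied by Chinburg, Guralnick and Harbater [CGH]. That problem is set in characteristic $p$ and also requires integrality. The strategy of passing to quotients and taking deeply ramified lifts is used in [CGH] as well.

Let $I\le G$. The Artin conductor of a class function $f$ on $G$ is
$$c_L(f)=\frac1{|I|}\sum_{1\ne x\in I}i(x)(f(1)-f(x)).$$
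For tame inertia group $C$ it is $c_C(f)=|C|^{-1}\sum_{x\in C}(f(1)-f(x))$. Möbius inversion gives $i(x)=\sum_{C\ni x}w(C)$, so
$$c_L=\sum_{C\ne1}\frac{|C|}{|I|}\,w(C)\,c_C.$$
The $c_C$ for nonconjugate nontrivial cyclic subgroups of $G$ are linearly independent [JR, §3.2]. This proves the following.

**Lemma 2.1.** *$G$ is TW if and only if, for every $I$-extension with $I\le G$, the sum of $w(C)$ over the subgroups $C\le I$ in any one $G$-conjugacy class is nonnegative. In particular, all subgroups of $G$ are TW if and only if $w(C)\ge0$ always holds.*

In a $p$-group, call $D$ a *cover* of $C\ne1$ if $D$ is cyclic and contains $C$ with index $p$. The number of covers is $1/p$ times the number of $p$-th roots of a generator of $C$, and
$$w(C)=i(C)-\sum_{D\text{ a cover of }C}i(D).\tag{2.2}$$

**Lemma 2.2.** *Quotients of TW groups are TW.*

*Proof.* The absolute inertia group of a $p$-adic field has cohomological dimension one, so it is projective [S2, I.5.9 and II.3.3]. A homomorphism from it to $G/N$ therefore lifts to $G$. The lift is realized after a finite unramified base change. Apply the principle for $G$ to class functions inflated from $G/N$. On these, $c_C=c_{CN/N}$. ∎

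### Constructing extensions

Deligne [D] proved the following. If $F=k((u))$, and $F'$ is a $p$-adic field with residue field $k$ and $e_{F'}\ge n$, then their absolute Galois groups modulo the $n$-th upper ramification groups are isomorphic as filtered groups. Thus any pair $(I,i)$ realized over $k((u))$, with $k$ finite, is also realized by $p$-adic fields. We use this without further comment.

**Lemma 2.3.** *Let $I=P\rtimes T$ be $p$-inertial and let $N\le P$ be normal in $I$. Every totally ramified $I/N$-extension of $F=k((u))$ lies in a totally ramified $I$-extension with $i(x)=i_{I/N}(xN)$ for all $x\notin N$.*

*Proof.* By induction we may assume that $N$ is minimal normal. It is then an irreducible $\mathbb F_p[T]$-module centralized by $P$. Let $\Gamma$ be the absolute Galois group of $F$. Since $\operatorname{cd}_p\Gamma\le1$, the map $\Gamma\to I/N$ has a lift $\rho:\Gamma\to I$.

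Let $F'=k((v))$ be the tame $T$-subextension, with $T$ acting on $v$ through a faithful character. With $\wp(y)=y^p-y$, we have
$$H^1(\Gamma,N)=((F'/\wp F')\otimes N)^T.$$
The space $(v^{-m}k\otimes N)^T$ is nonzero for all $m$ in some residue class modulo $|T|$. Hence, for some large $r$ with $\rho(\Gamma^{(r)})=1$, there is a cocycle that is nontrivial on $\Gamma^{(r)}$.

Twist $\rho$ by this cocycle. By irreducibility, the new lift maps $\Gamma^{(r)}$ onto $N$. It defines a totally ramified $I$-extension in which $N$ is a ramification group. So $i$ is constant on each nontrivial coset of $N$, and (R1) applies. ∎

Taking $N=P$ shows that $I$-extensions exist for every $p$-inertial group $I$.

### Facts about $p$-groups

Let $p$ be odd.

**(G1)** Metacyclic $p$-groups, and $p$-groups of class less than $p$, are regular. In a regular $p$-group, $\Omega_1$ has exponent $p$, the $p$-th powers form a subgroup, and $x^p=y^p$ if and only if $x^{-1}y\in\Omega_1$ [H, III.10]. In particular, metacyclic $p$-groups satisfy (a).

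**(G2)** A $p$-group $P$ with no normal subgroup $C_p^3$ is one of the following: metacyclic; a $3$-group of maximal class; or a product $N\langle x\rangle$, where $N=\Omega_1(P)$ is nonabelian of order $p^3$ and exponent $p$. This is due to Blackburn [Bl2]; see also [Bk, Theorem 13.7].

**(G3)** A nonabelian $p$-group containing an element with centralizer of order $p^2$ has maximal class. A $3$-group of maximal class and order at least $81$, other than $C_3\wr C_3$, has a metacyclic maximal subgroup $P_1$ with two properties: it contains every normal subgroup of index greater than $3$, and every element outside it has centralizer of order $9$. See [Bl1] and [H, III.14].

**(G4)** A $p$-group of order at least $p^4$ has a normal abelian subgroup of order $p^3$. If $Q$ has order $p^4$ and class $3$, then $|Z(Q)|=p$ and $Q/Z(Q)$ has exponent $p$ [H, Chapter III].

## 3. Admissible groups are TW

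**Proposition 3.1.** *In a $P$-extension with $P$ a $p$-group, if $C$ has at most $p$ covers then $w(C)\ge0$.*

*Proof.* With at most one cover this is clear. Otherwise replace $P$ by the subgroup generated by the covers, so that $C$ is central. Then factor out $C^p$. By (R1) this changes neither $i(C)$ nor any $i(D)$, so we may assume $|C|=p$.

Let $D$ be a cover of greatest depth $b$, and put $e=e_{L^D}$. By (R3), $pe\ge(p-1)b$ and
$$b(C)\ge b+p\min\{(p-1)b,\ e\}\ge pb.\tag{3.1}$$

If some cover has depth less than $b$, its depth is at most $b-p$ by (R2). The sum in (2.2) is then at most $p(b+1)-p<i(C)$.

Otherwise $P$ is generated by elements of depth $b$, so $b$ is the first break of $L/F$. Hence $(p-1)b\le pe_F\le e$, because $D\ne P$. Now (3.1) gives
$$i(C)\ge(p^2-p+1)b+1\ge pb+(p-1)^2+1\ge p(b+1).\qquad∎$$

**Proposition 3.2.** *If $P$ is of type (b), then $w\ge0$ for every $P$-extension.*

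*Proof.* Here $p$ is odd. Put $N=\Omega_1(P)$ and $Z=Z(N)=Z(P)\cap N$. By (G1), the $p$-th powers form the subgroup $Z$, and the roots of a generator of $Z$ form a coset of $N$. Only $Z$ has covers.

Let $\beta$ be the break of $P/N$. By (R1), the sum in (2.2) is $p^2(\beta+1)$. We must therefore prove
$$b(Z)\ge p^2\beta+p^2-1.\tag{3.2}$$

The centre of $P$ is cyclic of order $p$ or $p^2$. Choose an abelian subgroup $A$ of index $p$. If $|Z(P)|=p^2$, choose it to contain a noncentral element of greatest possible depth. Let $K=L^A$, let $a$ be the break of $P/A$, and fix $s\notin A$.

Let $m,m',m''$ be the largest integers $n$ for which, respectively,
$$A^{(n)}\not\le N,\qquad A^{(n)}\not\le Z,\qquad A^{(n)}\ne1.$$
The last ramification group of $P$ is central of exponent $p$, so it equals $Z$. Thus $m\le m'<m''$. With $d=m''-m'$, (R3) gives
$$b(Z)\ge m+p(m''-m)+(p^2-p)d.\tag{3.3}$$

*Step 1.* We claim:

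- (i) if $\beta\le a$, then $m\le\beta$ and $m''\ge p\beta$;
- (ii) if $\beta>a$, then $m=p\beta-(p-1)a$ and $m''-m\ge(p-1)\beta$.

The assertions about $m$ follow from $A^{(\psi_{K/F}(v))}=A\cap P^{(v)}$, since $P^{(v)}\le A$ for $v>a$.

The transfer $P\to A$ sends each $x\notin A$ to $x^p$. It therefore has kernel $N$ and image $Z$. It corresponds under reciprocity to $F^\times\subset K^\times$, and $U_F^\beta\subset U_K^{p\beta}$. Hence $m''\ge p\beta$.

In (ii) we have $m\ge\beta$ and $e_K=pe_F\ge(p-1)\beta$. So (R3) gives the bound on $m''-m$.

*Step 2: $d\ge a$.* If $A^{(m')}$ is not central, this follows from (R4). Otherwise $A^{(m')}=Z(P)$ has order $p^2$, and $m=m'$. By the choice of $A$, the centre $Z(P)$ is then a ramification group of $P$. It lies in $A$ but not in $N$, so $\beta>a$. Now (ii) gives $d\ge(p-1)\beta>a$.

Steps 1 and 2, with (3.3), give
$$b(Z)\ge p^2\beta-(p-1)a+(p^2-p)d\ge p^2\beta+(p-1)^2d.$$
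This proves (3.2) when $d\ge2$.

*Step 3: $d=a=1$.* By Step 1, $m=p\beta-p+1$ and $m'\ge m+p-2$. We first show that $m'\equiv1\pmod p$.

If not, (R4) with $n=m'-1$ gives $[A^{(n)},s]\not\le Z$. The normal subgroup $A\cap N$ has order $p^2$, so $[A\cap N,s]\le Z$. Thus $n\le m$, which forces $p=3$. But then $P$ has class $2$, so $P'\le Z(P)\cap N=Z$, a contradiction.

Hence $m''\equiv2$ and $m\equiv1\pmod p$. If $m\ge e_K/(p-1)$, then (R3) gives $m''=m+e_K$, which is impossible because $p\mid e_K$. So $m''\ge pm$, and the congruence improves this to $m''\ge pm+2$. Since $m\ge\beta$, (3.3) yields
$$b(Z)\ge(p^2-p)m+m+p^2+p\ge p^2\beta+p^2+1.\qquad∎$$

**Proposition 3.3.** *For every $C_3\wr C_3$-extension, $w\ge0$.*

*Proof.* Only the centre $Z$ has covers. Let $A=C_3^3$, let $s\notin A$, and let $a$ be the break of $P/A$. Since $s$ acts on $A$ as a single Jordan block, (R4) shows that $A$ has three upper breaks, with successive differences at least $a$. By (R3), $i(Z)\ge2+3a+9a$.

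Each cover meets $sA$ in three generators, and nine elements of $sA$ have order $3$. By (R1),
$$\sum_D i(D)\le\frac{27(a+1)-18}{3}=9a+3\le12a+2.\qquad∎$$

Condition (a) passes to subgroups. Proper subgroups of groups of type (b) or (c) have odd order at most $p^3$, so they satisfy (a). We conclude that **all subgroups of an admissible group are admissible and TW**.

## 4. Counterexamples

For $1\le j\le\min(3,p-1)$, let $H_j=\langle x\rangle E$, where $E\cong C_p^j$ is normal, $x$ acts on $E$ as a single Jordan block, and $x^p$ generates $C_E(x)$. This determines $H_j$ up to isomorphism.

**Lemma 4.1.** *There is a totally ramified $H_j$-extension in characteristic $p$ with $i(x^p)<2p^2$. For $p=2$, where $H_1=C_4$, it has $i(x^2)=4$.*

*Proof.* Let $F=\mathbb F_p((1/\tau))$ and $K=F(\xi)$, where $\xi^p-\xi=\tau$. Put $\sigma\xi=\xi+1$, $\Delta=\sigma-1$ and $h=\xi^{p-j}$. Then $\wp(h)=(\xi+\tau)^{p-j}-\xi^{p-j}$.

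The operator $\Delta$ lowers each degree between $1$ and $p-1$ by exactly one. So we can choose
$$f=\sum_{r=1}^{p-j}\tau^rf_r(\xi),\qquad f_r\in\mathbb F_p[\xi],\quad \deg f_r=p-r,$$
with $\Delta^jf=\wp(h)$. For $0\le n<j$, the pole order of $\Delta^nf$ in $K$ is $p(p-j)+j-n$. These orders are distinct and prime to $p$. They are therefore the upper breaks of the $C_p^j$-extension
$$L=K(\eta_0,\dots,\eta_{j-1}),\qquad\wp(\eta_n)=\Delta^nf.$$

Put $\eta_j=h$, and extend $\sigma$ by $\sigma\eta_n=\eta_n+\eta_{n+1}$. It acts on $\operatorname{Gal}(L/K)$ as a single Jordan block. Since $\sigma^p-1=\Delta^p$, the element $\sigma^p$ fixes $\eta_1,\dots,\eta_{j-1}$ and adds $(p-j)!\ne0$ to $\eta_0$.

Thus $\operatorname{Gal}(L/F)\cong H_j$, and $\sigma^p$ generates the last ramification group of $L/K$. Its depth is $p(p-j)+1+p+\dots+p^{j-1}$. So $i(\sigma^p)$ equals $p^2-p+2$ for $j=1,2$, and $2p^2-2p+2$ for $j=3$. ∎

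For odd $p$, call $H=\langle x\rangle E$ *bad at $Z$* if $E\cong C_p^3$ is normal in $H$, $1\ne Z=\langle x^p\rangle\le E$, and $(x-1)^{p-1}=0$ on $E$.

**Lemma 4.2.** *If $H$ is bad at $Z$, some $H$-extension has $w(Z)<0$.*

*Proof.* On $E$ we have $1+x+\dots+x^{p-1}=(x-1)^{p-1}=0$. So all $p^3$ elements of $xE$ have $p$-th power $x^p$, and $Z$ has $p^2$ covers.

Let $N\le E$ be maximal among the $x$-invariant subgroups not containing $Z$. The fixed space of $x$ on $E/N$ is then the image of $Z$, so $H/N\cong H_j$ for some $j$. Lemmas 4.1 and 2.3 give an $H$-extension with $i(Z)<2p^2$. Every cover has $i\ge2$, so $w(Z)<0$. ∎

**Lemma 4.3.** *Let $P\not\cong C_3\wr C_3$ be a $3$-group of maximal class and order at least $81$, with no normal subgroup $C_3^3$. If some $s\notin P_1$ has order $9$, then $P$ is not TW.*

*Proof.* By (G3), $C_P(s)=\langle s\rangle$ and $Z:=Z(P)=\langle s^3\rangle$. Let $A$ be a normal abelian subgroup of order $27$, and put $H=\langle s\rangle A$. As $Z$ is normal in $P$, it suffices to find an $H$-extension with $w(Z)<0$.

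We have $C_A(s)=Z$. An automorphism of $C_{27}$ of order dividing $3$ fixes at least nine elements, so $A\cong C_9\times C_3$.

Write $A$ additively and put $X=s-1$. Since $|\ker X|=3$, the only invariant subgroups are $A$, $B=XA$, $Z=X^2A$ and $0$. Thus $B=\Omega_1(A)$ and $Z=3A$. Both $3$ and $X^2$ induce isomorphisms $A/B\to Z$, so $3=\pm X^2$ on $A$. The norm $1+s+s^2$ equals $X^2+3$.

*Case $3=-X^2$.* The norm vanishes, so all $72$ elements of $H\setminus B$ have order $9$. Hence $Z$ has $12$ covers. Also $B=\Phi(H)$ and $H/B\cong C_3^2$.

The unramified quadratic extension of $\mathbb Q_3$ has a totally ramified $C_3^2$-extension with single break $1$. Lift it as in Lemma 2.2. Because $B=\Phi(H)$, we obtain an $H$-extension of an unramified extension of $\mathbb Q_3$.

By (R1), all elements outside $B$ have depth $1$. Together with (R4) this gives $A^{(2)}=B$. Since $e_{L^A}=3$, (R3) gives $A^{(5)}=3B=0$. Therefore $b(Z)\le1+3+9+9=22$, and
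$$w(Z)\le23-24<0.$$

*Case $3=X^2$.* The norm maps $A$ onto $C_A(s)$, so $H$ splits over $A$. Moreover $A$ is isomorphic to the module
$$R=\mathbb Z[X]/(X^3,\,3-X^2),$$
which has order $27$. These facts determine $H$. The subgroup $Z$ has nine covers: three in $A$, and six coming from the $18$ elements of order $9$ in $sA$.

Take a cyclic cubic extension $K/F$ of $3$-adic fields with break $1$, generator $s$ and residue field $\mathbb F_9$. By (2.1), the operator $\theta=3-(s-1)^2$ on units induces the map
$$U_K^1/U_K^2\to U_K^3/U_K^4,\qquad c\mapsto c^3+\gamma^2c.$$
Since $-1$ is a square in $\mathbb F_9$, this map is not injective, and hence not surjective. Choose a character $\chi$ of $U_K^1/U_K^4$ that is nontrivial on $U_K^3$ and satisfies $\chi\circ\theta=1$.

By (2.1), the characters $\chi$, $\chi\circ(s-1)$ and $\chi\circ(s-1)^2$ have breaks $3$, $2$ and $1$. They generate a module isomorphic to $R$.

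Extend $\chi$ to a character of $K^\times$ of $3$-power order, and take the Galois closure over $F$ of its class field. The inertia group over $K$ is dual to $R$. It is again uniserial of order $27$ with $3=X^2$. So the inertia group over $F$ is isomorphic to $H$, and $A$ has upper breaks $1,2,3$. Thus $b(Z)=1+3+9$, and
$$w(Z)\le14-18<0.\qquad∎$$

## 5. Proof of Theorem B

Cyclic groups are TW by [JR], and admissible groups are TW by §3. A noncyclic nilpotent group that is not a $p$-group contains $Q_8$ or some $C_p^2\times C_\ell$. It is not TW, by [JR, Corollary 6.5].

It remains to show that a TW $p$-group $P$ is admissible. By Lemma 2.2 and induction, we may assume that all its proper quotients are admissible.

### The case $p=2$

Let $z$ be an involution in a $2$-group, with a square root $x$. For any other root $y$, the element $c=xy^{-1}$ is inverted by $x$. If $c^2\ne1$, then $x$ and an element of order $4$ in $\langle c\rangle$ generate $Q_8$ or $C_4\rtimes\langle x\rangle$. If $c^2=1$ for all pairs of roots, the roots commute and generate a group $\langle x\rangle\times C_2^r$. So one of the following holds.

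- (α) $z$ is the central involution of a subgroup $Q_8$.
- (β) $z$ has eight square roots in a subgroup that maps onto $C_4$ without killing $z$.
- (γ) $z$ has at most four square roots, and they generate a group that maps onto $C_4$ without killing $z$.

In case (α), some extension has $w(\langle z\rangle)<0$ by [JR, Proposition 6.3]. In case (β), Lemmas 4.1 and 2.3 give one with $w(\langle z\rangle)\le4-8$.

Now suppose that $1\ne g\in P$ has more than four square roots. Choose $N\trianglelefteq P$ of index $2$ in the normal closure of $g$. Then $gN$ is a central involution of $P/N$.

If $N=1$, then (α) or (β) holds for the central element $g$, contradicting Lemma 2.1.

If $N\ne1$, then $P/N$ is admissible, so (γ) holds for $gN$. Let $I$ be the preimage of the subgroup generated by its square roots. Then $I$ contains every $P$-conjugate $g'$ of $g$, together with all square roots of $g'$. There is a surjection $I\to C_4$ sending every $g'$ to the involution.

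Lemmas 4.1 and 2.3 give an $I$-extension with $i(g')=4$ for all $g'$. Each $\langle g'\rangle$ has at least three covers, so each $w(\langle g'\rangle)\le4-6<0$. This again contradicts Lemma 2.1.

### The case of odd $p$

**Lemma 5.1.** *Let $Q\not\cong C_3\wr C_3$ be a $p$-group, $p$ odd, with a normal subgroup $E\cong C_p^3$. If $x\in Q$ has order $p^2$, then $Q$ has a subgroup that is bad at $Z=\langle x^p\rangle$.*

*Proof.* Every $p$-th power centralizes $E$, since the Sylow $p$-subgroups of $\mathrm{GL}_3(\mathbb F_p)$ have exponent $p$. Choose $E_2<E$ of order $p^2$ and normal in $Q$.

If $Z\not\le E$, use $\langle x\rangle(E_2\times Z)$. If $Z\le E$ and $(x-1)^{p-1}=0$ on $E$, use $\langle x\rangle E$. In the remaining case, $p=3$, $x$ acts as a single Jordan block, and $C_E(x)=Z\le E_2$.

If $C_Q(x)=\langle x\rangle$, then (G3) forces $Q=\langle x\rangle E$. Since $E$ is a free $\mathbb F_3[C_3]$-module, this gives $Q\cong C_3\wr C_3$, which is excluded.

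So there is $y\in C_Q(x)\setminus\langle x\rangle$ with $y^3\in\langle x\rangle$. As $y^3$ centralizes $E$, it lies in $Z$. After multiplying $y$ by a power of $x$, we may assume that $y$ centralizes $E_2$. Then $(y-1)^2=0$ on $E$. If $y^3\ne1$, use $\langle y\rangle E$. If $y^3=1$, note that $y\notin E$ and use $\langle x\rangle(E_2\times\langle y\rangle)$. ∎

Return to the TW group $P$. We may assume that it has exponent greater than $p$ and is not $C_3\wr C_3$.

*Step 1: some central element of order $p$ is a $p$-th power.* Let $Z_0$ be central of order $p$. The claim is clear if $P/Z_0$ has exponent $p$.

Otherwise $P/Z_0$ has a normal subgroup $Q/Z_0$ of order at most $p^3$ and exponent greater than $p$. This is clear if $P/Z_0$ has order at most $p^3$ or is $C_3\wr C_3$. In the other cases, $P/Z_0$ has no normal $C_p^3$, by §3 and Lemmas 5.1 and 4.2. So we can take a normal abelian subgroup of order $p^3$.

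By (G4), $Q$ has class at most $2$. By (G1), its $p$-th powers form a nontrivial normal subgroup of $P$. This subgroup meets $Z(P)$ nontrivially, which proves the claim.

*Step 2.* By Step 1 and Lemmas 5.1, 4.2 and 2.1, $P$ has no normal $C_p^3$. We apply (G2).

- If $P$ is metacyclic, or $|P|\le p^3$, it satisfies (a).
- If $P$ is a $3$-group of maximal class and order at least $81$, Lemma 4.3 shows that every element outside $P_1$ has order $3$. All cube roots of nonidentity elements then lie in the metacyclic group $P_1$, so (a) holds.
- Suppose $P=N\langle x\rangle$ as in (G2). If $|P|=p^4$, then $P$ is of type (b) or falls under the previous case. If $|P|\ge p^5$, then $x^p$ centralizes $N/Z(N)$ and $x^{p^2}$ centralizes $N$. Hence $N\cap\langle x\rangle=Z(N)$, and
$$P/Z(N)\cong C_p^2\rtimes C_{p^r},\qquad r\ge2.$$
The subgroup $C_p^2\rtimes C_{p^2}$ of this quotient is bad. This contradicts its admissibility.

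Theorem B is proved. ∎

## 6. Proof of Theorem A

**Lemma 6.1.** *Consider an $I$-extension, where $I=P\rtimes T$ satisfies condition 2 and $T\ne1$. Put $C_0=C_P(T)$, and let $w_P$ denote $w$ computed in $P$. Then $C_0$ is cyclic and equals $C_P(t)$ for every $1\ne t\in T$. Moreover:*

- *$w(C)\ge0$ if $C$ is not a $p$-group;*
- *$w(C)=w_P(C)$ if $C$ is a $p$-group not conjugate to $C_0$;*
- *if $C_0\ne1$, then $w(C_0)=w_P(C_0)-[C_P(C_0):C_0]$.*

*Proof.* For $1\ne t\in T$, the centralizer $C_I(t)$ is cyclic and contains $T$. It therefore equals $M=C_0\times T$. So each cyclic subgroup that is not a $p$-group lies in a unique conjugate of $M$, namely the centralizer of its $p'$-part. All these subgroups have $i=1$. This gives $w(C)\in\{0,1\}$ when $C$ is not a $p$-group.

Let $C$ be a $p$-group. A conjugate $C_0'\times T'$ of $M$ contributes
$$\Big(\sum_{C\le D\le C_0'}\mu([D:C])\Big)\Big(\sum_{1\ne D\le T'}\mu(|D|)\Big)$$
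to $w(C)-w_P(C)$. This is $-1$ if $C=C_0'$ and $0$ otherwise.

The conjugates with $C_0'=C_0$ correspond to the complements in $C_P(C_0)\rtimes T$. There are $[C_P(C_0):C_0]$ of them. ∎

### Sufficiency

Assume conditions 1–3, and take an $I$-extension with $I=P\rtimes T\le G$. By §3, $w_P\ge0$. By Lemma 6.1, it remains to treat $C_0\ne1$ when $T\ne1$ and $Q=C_P(C_0)$ is larger than $C_0$.

Choose $t\in T$ of prime order $\ell$. By coprime action, $t$ has no nontrivial fixed point on $Q/C_0$. Condition 3 therefore gives $[Q:C_0]=\ell+1$, and $\langle t\rangle$ permutes the nontrivial cosets transitively.

Suppose $C_0$ has a cover, necessarily in $Q$. Then $x^p$ generates $C_0$ for every $x\in Q\setminus C_0$. So $Q/C_0^p$ has a unique subgroup of order $p$, and it is cyclic or generalized quaternion. If it is cyclic, $t$ acts trivially on it, which is false. If it is quaternion, $C_0$ has at least three covers, contrary to condition 1.

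So $C_0$ has no cover, and $w(C_0)=i(C_0)-(\ell+1)$. By (R2), $b(C_0)$ is a positive multiple of $\ell$. Hence $w(C_0)\ge0$.

### Necessity of conditions 1 and 2

Assume that all subgroups of $G$ are TW. By Lemma 2.2, so are all sections. Condition 1 follows from Theorem B.

Suppose condition 2 fails. Write $C_I(t)=Q\rtimes T$ with $t\in T$. We define $K\le J\le I$ as follows.

- If $Q$ is not cyclic, it contains $C_p^2$, because $Q_8$ is not admissible. Put $J=C_p^2\times\langle t\rangle$ and $K=\langle t\rangle$.
- If $Q$ is cyclic, then $T$ acts nontrivially on it, and hence on its subgroup $C_p$. Put $J=C_p\rtimes T$ and $K=C_T(C_p)$.

In both cases $K$ is properly contained in exactly $p+1$ maximal cyclic subgroups of $J$, and any two of them meet in $K$. All cyclic overgroups of $K$ have $i=1$. So every $J$-extension has $w(K)=1-(p+1)<0$, a contradiction.

Thus conditions 1 and 2 hold for all sections of $G$.

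### Necessity of condition 3

Let $I=P\rtimes\langle t\rangle$ be a section of least order violating condition 3. The group $Z=C_P(t)$ is cyclic and central. It has order $p$, since otherwise we could factor out $Z^p$. By Lemma 6.1,
$$w(Z)\le i(Z)-[P:Z].\tag{6.1}$$

If $Z\not\le[P,t]$, then $I/[P,t]\cong C_p\times C_\ell$. Realize this quotient in characteristic $p$ with wild upper break $1$, so that the wild lower break is $\ell$. Lemma 2.3 gives an $I$-extension with $i(Z)=\ell+1<[P:Z]$, a contradiction. Hence $P=[P,t]$. In particular $P$ is nonabelian.

The group $V=P/Z$ has a $t$-invariant central series with irreducible factors. These factors are nontrivial $t$-modules. Each has order $p^k\ge\ell+1$, where $k$ is the order of $p$ modulo $\ell$. By minimality, either $V$ is irreducible, or there are exactly two factors and $p^k=\ell+1$.

**Suppose $p$ is odd.** The second alternative means $p=3$, $\ell=2$ and $|P|=27$. In both alternatives $P$ is extraspecial. It has exponent $p$, because the $p$-th power map $V\to Z$ is a $t$-equivariant homomorphism.

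Write $|V|=q^2$. We can identify $V$ with $\mathbb F_{q^2}$ so that $t$ is multiplication by some $\zeta$ with $\zeta^{q+1}=1$, and the commutator form is
$$\operatorname{Tr}_{\mathbb F_{q^2}/\mathbb F_p}(\delta uv^q),\qquad\delta^q=-\delta\ne0.$$
In the irreducible case, $V=\mathbb F_p(\zeta)$ is self-dual of even dimension, which gives $\zeta^q=\zeta^{-1}$; the displayed forms are then all the nonzero invariant alternating forms. In the other case take $\zeta=-1$. These data determine $I$, by the correspondence between class-two groups of exponent $p$ and Lie algebras, together with Maschke's theorem.

The Hermitian curve $y^q+y=x^{q+1}$ over $\mathbb F_{q^2}$ has the automorphisms $(x,y)\mapsto(\zeta x,y)$ and
$$(x,y)\mapsto(x+u,\ y+u^qx+c),\qquad u\in\mathbb F_{q^2},\quad c^q+c=u^{q+1}.$$
All of them fix the point at infinity. The latter form a group of exponent $p$ with centre $\{u=0\}$ and commutator form $\pm(uv^q-u^qv)$. Factoring out the kernel of $c\mapsto\operatorname{Tr}_{\mathbb F_q/\mathbb F_p}(\delta c)$ on the centre gives $I$.

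At infinity $x/y$ is a uniformizer, and
$$v\Big(\frac{x}{y+c}-\frac xy\Big)=2(q+1)-q=q+2\qquad(c\ne0).$$
By (R1), the resulting $I$-extension has $i(Z)=q+2<q^2$. Then (6.1) gives $w(Z)<0$, a contradiction.

**Suppose $p=2$.** Write $Z=\langle z\rangle$. Every extraspecial $2$-group other than $D_8$ contains $Q_8$, and $D_8$ has no nontrivial automorphism of odd order. Hence any $t$-invariant section of $P$ that is a central extension of a nontrivial irreducible module by $Z$ is abelian.

So $V$ has two factors. Let $W/Z$ be the lower one. Then $W=Z\times V_1$, where $V_1=[W,t]\cong C_2^k$ and $k\ge2$. If $V_1$ were central, $P/V_1$ would be abelian, contradicting $P=[P,t]$.

Choose $x\in P$ that does not centralize $W$. Since $[x,W]=Z$, each of $x^2$ and $x^2z$ has $2^k$ square roots in $xW$. Condition 1 forces $k=2$.

The element $z$ is not a square, since the $t$-orbit of a cover of $Z$ would consist of $\ell\ge3$ covers. Therefore $x^2\in W\setminus Z$.

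Now $V'$ is a quotient of $\bigwedge^2(P/W)$, which has order $2$. It is fixed by $t$, so it is trivial. Thus $P'=Z$, and all squares in $P$ are central. The $t$-invariant group $Z(P)\cap W$ contains $Z$ and $x^2$, so it equals $W$. This contradicts the choice of $x$.

Theorem A is proved. ∎

## 7. Consequences

**Proof of Corollary C.** Part 1 follows from (G1) and Theorem B. For part 2, a $p$-th power in an abelian $p$-group of rank $r$ has exactly $p^r$ roots.

For $n\ge7$, the group $S_n$ contains $C_2^2\times C_3$ and is not TW. It remains to check conditions 1–3 for $S_6$.

1. Its Sylow subgroups $D_8\times C_2$, $C_3^2$ and $C_5$ satisfy (a).
2. Write $C_I(t)=Q\rtimes T$ with $t\in T$, and assume $Q\ne1$. If $\ell=2$, then $C_{S_6}(t)=\langle t\rangle\times S_4$, in which $t$ is not a square, so $C_I(t)\cong C_6$. If $\ell=3$, then $C_{S_6}(t)\cong C_3\times S_3$, so $|Q|=2$ and $C_I(t)$ is cyclic. The case $\ell=5$ does not occur.
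3. The index $[P:C_P(t)]$ is congruent to $1$ modulo $\ell$. It divides $8$, $3$ or $1$ for $p=2,3,5$ respectively. Hence it equals $1$ or $\ell+1$. ∎

**A TW group with a subgroup that is not TW.** Jones and Roberts observed that conjugacy in a larger group can cancel a negative coefficient [JR, §6.6]. In fact it can cancel all of them.

Let $G=\mathbb F_5^2\rtimes S_3$, using the standard two-dimensional representation. Its subgroup $I=\mathbb F_5^2\rtimes C_2\cong D_{10}\times C_5$ is not TW, by [JR, Theorem 6.2]. Every inertial subgroup not conjugate to $I$ is cyclic, dihedral, $C_5^2$, or the Frobenius group $C_5^2\rtimes C_3$. These are all U-groups.

For an $I$-extension, Lemma 6.1 shows that only the centre $C_0$ can have a negative coefficient, and that $w(C_0)=i(C_0)-5\ge-3$. The two other $G$-conjugates of $C_0$ lie in $I$, and each has $w=i\ge2$. By Lemma 2.1, $G$ is TW.
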